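\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\call}{\mathcal L}
\newcommand{\calf}{\mathcal F}
\newcommand{\calj}{\mathcal J}
\newcommand{\calc}{\mathcal C}
\newcommand{\cals}{\mathcal S}
\newcommand{\cald}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Optimal regularity for fully nonlinear Bellman equations\\ in Hilbert spaces}
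\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the optimal regularity of value functions for a class of fully nonlinear elliptic Hamilton-Jacobi-Bellman (HJB) equations in Hilbert spaces. The controlled covariance is comparable to a fixed trace class operator $GG^*$ and the running cost is only $\alpha$-H\"older continuous. When the coefficients do not depend on the state, the value function is continuously $G$-differentiable for $\alpha\ge(\sqrt{17}-3)/2$, and it may have a corner for every smaller $\alpha$. The threshold becomes $3/5$ for a Lipschitz drift and $2/3$ for a Lipschitz diffusion coefficient. In the three cases the optimal H\"older exponent of the $G$-derivative is also found; for Lipschitz costs it is $2/3$, $2/3$ and $1/2$, respectively. In particular, the Schauder theory of Bellman equations is false in infinite dimension, even when the ellipticity ratio is arbitrarily close to one. The results apply to Dirichlet and Neumann boundary control of stochastic reaction-diffusion equations with controlled noise, in any space dimension.
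\end{abstract}

\tableofcontents

\section{Introduction}

The value function of an infinite horizon control problem for a stochastic PDE solves an elliptic HJB equation with infinitely many variables. To write down a candidate optimal feedback one has to differentiate this function, so its regularity is a central issue of the theory. The available results come mainly from two approaches (see \cite{FGS} for a survey).
\begin{itemize}
\item The mild solution approach. Federico and Gozzi \cite{FG} obtain $G$-differentiable solutions from merely continuous data, provided that the transition semigroup has a smoothing property with an integrable singularity. Recent developments are \cite{BG,BF}. The method is confined to semilinear equations, that is, to problems in which the control does not act on the noise.
\item The viscosity solution approach, introduced in \cite{Lions}. It covers fully nonlinear equations, but it does not come with a regularity theory; this is one of the motivations given in \cite{FG}. The known results are of two kinds. Second order bounds are proved in \cite{Lions,ST,dFSW} for data which already satisfy second order bounds. Partial $C^{1,\alpha}$ regularity is proved in \cite{dFFS} for finite dimensional noise, by reduction to the finite dimensional theory.
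\end{itemize}
In $\R^n$, a uniformly elliptic Bellman equation with H\"older data has $C^2$ solutions \cite{Caf,Saf}. In infinite dimension the same is true, along the directions of the noise, for linear equations of Ornstein-Uhlenbeck type \cite{CL}. As far as we know, it was not known how much regularity is produced by an infinite dimensional \emph{controlled} noise. The purpose of this paper is to answer this question.

We consider, in a separable Hilbert space $H$, the equation
\begin{equation}\label{HJB}
\lambda v-\langle Ax,Dv\rangle-\inf_{a\in\Lambda}\Big\{\frac12\Tr\big[Q(x,a)D^2v\big]+\big\langle (I-A)^\beta b(x,a),Dv\big\rangle+l(x,a)\Big\}=0 .
\end{equation}
Here $A$ generates an analytic semigroup, the factor $(I-A)^\beta$ with $\beta<1$ allows for boundary control, and $l$ is $\alpha$-H\"older continuous in $x$. The equation is uniformly elliptic with respect to a trace class operator $Q=GG^*$:
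$$Q\le Q(x,a)=Q+\sigma(x,a)\sigma(x,a)^*\le(1+\Theta)Q .$$
The drift is not required to take values in the range of $G$. We prove that the value function has $\gamma$ derivatives along the range of $G$, where $\gamma$ is given by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c}
Case & $\gamma$ & $\gamma\ge1$ if and only if & Lipschitz cost\\ \hline
(a) $b,\sigma$ independent of $x$ & $\alpha(4+\alpha)/(2+\alpha)$ & $\alpha\ge(\sqrt{17}-3)/2$ & $C^{1,2/3}$\\
(b) $b$ Lipschitz, $\sigma$ independent of $x$ & $5\alpha/3$ & $\alpha\ge3/5$ & $C^{1,2/3}$\\
(c) $b,\sigma$ Lipschitz, $A$ bounded & $3\alpha/2$ & $\alpha\ge2/3$ & $C^{1,1/2}$
\end{tabular}
\end{center}
In case (a) every $\lambda>0$ is allowed; in cases (b) and (c), $\lambda$ must be large compared with the Lipschitz constants. The main results are the following.
\begin{itemize}
\item If $\gamma\ge1$, the value function belongs to the space $C_b^{1,G}(H)$ of \cite{FG}. If $\gamma>1$, its $G$-derivative is $(\gamma-1)$-H\"older continuous along the range of $G$ (Theorem \ref{th:reg}).
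\item Every entry of the table is optimal within its class. If $\gamma<1$, the value function may have a corner along the range of $G$. If $\gamma\ge1$, the exponent $\gamma$ cannot be increased. The examples have $A=0$ and $\Theta$ arbitrarily small (Theorem \ref{th:opt}).
\end{itemize}

Let us explain where the exponents come from. A corner of the value function corresponds to a decision that cannot be postponed. By waiting for a time $\tau$ the controller gains information worth $\sqrt\tau$, but lets an unwanted noise $y$, of size $\sqrt\tau$, enter the system. Regularity is therefore governed by the cost of $y$. This noise cannot be removed by Girsanov's theorem, as it does not belong to the range of $G$. However, it can be \emph{hidden} in the noise of a longer interval $[0,T]$. Doing so leaves an error of size $\sqrt\tau$ up to time $T$ and an error of size only $\tau/\sqrt T$ afterwards. Optimizing in $T$ gives the cost $\tau^{\gamma/2}$. Conversely, we construct problems in which the controller must record his position in the quadratic variation of many auxiliary coordinates. A false record costs as much as the first error, and a true one reveals the second.

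Several tools are borrowed. The hiding argument uses the Kalman-Bucy filter \cite{KB}, in the way the insider of Kyle's model \cite{Kyle} hides his orders in the noise. The use of the equation to pass from one-sided to two-sided second order bounds is classical and appears in Hilbert spaces in \cite{Lions}. The examples use F\"ollmer's entropy estimate \cite{Fol}, and the fact that a squared norm in high dimension behaves like a time variable (see, e.g., \cite{Davey}).

The plan is the following. Section \ref{sec:pre} contains the assumptions and the basic properties of the control problem. Section \ref{sec:reg} proves the regularity theorem and Section \ref{sec:opt} proves its optimality. Section \ref{sec:app} treats boundary control.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and $G$-derivative}

Throughout, $H,K,\Xi$ are real separable Hilbert spaces and $\Lambda$ is a Polish space. The symbols $\call$ and $\call_2$ denote spaces of bounded and of Hilbert-Schmidt operators. The letter $C$ denotes constants which depend only on the data. We need the notion of $G$-derivative (see \cite[Sec.\,2]{FG}) only for a constant bounded $G$.

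\begin{Definition}
Let $G\in\call(K,H)$. A function $f:H\to\R$ is $G$-Fr\'echet differentiable at $x$ if there exists $D^Gf(x)\in K$ such that $f(x+Gk)=f(x)+\langle D^Gf(x),k\rangle+o(|k|)$ as $k\to0$ in $K$. We write $f\in C_b^{1,G}(H)$ if this holds at every $x$ and both $f$ and $D^Gf$ are bounded and continuous on $H$.
\end{Definition}

We set $\Delta^2_kf(x):=f(x+Gk)+f(x-Gk)-2f(x)$.

\subsection{The control problem}

\begin{Assumption}\label{ass1}
\begin{enumerate}[(i)]
\item[]
\item $A$ generates an analytic semigroup on $H$ with $|e^{tA}|\le M$ for all $t\geq0$, and $\beta\in[0,1)$.
\item $G\in\call_2(K,H)$ and $Q:=GG^*$. There is a strongly continuous map $S:[0,1]\to\call(K)$ such that $|S(t)|\le M$ and $e^{tA}G=GS(t)$.
\item The maps $b:H\times\Lambda\to H$ and $\sigma:H\times\Lambda\to\call_2(\Xi,H)$ are measurable, and Lipschitz in $x$ with constant $L$. Moreover, $b$ is bounded and $\sigma\sigma^*\le\Theta Q$.
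\item The map $l:H\times\Lambda\to\R$ is bounded and measurable, and $|l(x,a)-l(x',a)|\le C|x-x'|^\alpha$ for some $\alpha\in(0,1]$.
\end{enumerate}
\end{Assumption}

The map $S$ exists, for instance, if $A=0$, or if $K=H$ and $G$ commutes with $e^{tA}$.

\begin{Assumption}\label{ass2}
One of the following holds.
\begin{enumerate}[(a)]
\item $b$ and $\sigma$ do not depend on $x$, and $\lambda>0$. We set $p:=\alpha$.
\item $\sigma$ does not depend on $x$, $\lambda>0$, and $L\int_0^\infty e^{-\lambda t}|(I-A)^\beta e^{tA}|\,dt\le\frac12$. We set $p:=1$.
\item $A$ is bounded, $\beta=0$, $\lambda>0$, and $LM(2\lambda^{-1}+\lambda^{-1/2})\le\frac12$. We set $p:=2$.
\end{enumerate}
\end{Assumption}

In all cases we define
\begin{equation}\label{gamma}
\gamma:=\alpha\,\frac{4+p}{2+p}.
\end{equation}
Note that $\gamma<2\alpha$ and $\gamma\le5/3$. Both assumptions are in force until the end of Section \ref{sec:reg}.

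An \emph{admissible system} consists of a filtered probability space satisfying the usual conditions, a cylindrical $(\calf_t)$-Wiener process $(B,W)$ in $K\times\Xi$, and a progressively measurable $\Lambda$-valued process $a$. Filtrations are tacitly augmented after each construction. Given a progressively measurable \emph{free term} $\Phi$, the state equation is
\begin{equation}\label{state}
X_t=\Phi_t+\int_0^t(I-A)^\beta e^{(t-s)A}b(X_s,a_s)\,ds+\int_0^te^{(t-s)A}\big(G\,dB_s+\sigma(X_s,a_s)\,dW_s\big).
\end{equation}
It has a unique solution, by the usual contraction argument applied to $X-\Phi$. We say that $X$ \emph{starts at} $\xi$ if $\Phi_t=e^{tA}\xi$, with $\xi$ measurable with respect to $\calf_0$. The cost and the value function are
$$\calj(X):=\int_0^\infty e^{-\lambda t}l(X_t,a_t)\,dt,\qquad V(x):=\inf\E\,\calj(X),$$
where $X$ starts at $x$ and the infimum runs over all admissible systems. For the characterization of $V$ as the unique viscosity solution of \eqref{HJB}, in particular when $A=0$, see \cite{Lions} and \cite[Ch.\,3]{FGS}. Our statements concern $V$ and do not use this characterization.

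\subsection{Stability and dynamic programming}

Set $\|\Phi\|_p:=\big(\E\int_0^\infty e^{-\lambda t}|\Phi_t|^p\,dt\big)^{1/p}$.

\begin{Lemma}\label{lm:stab}
Let $X,X'$ solve \eqref{state} in the same admissible system, with free terms $\Phi,\Phi'$. Then
$$\|X-X'\|_p\le2\|\Phi-\Phi'\|_p,\qquad \E|\calj(X)-\calj(X')|\le C\|\Phi-\Phi'\|_p^\alpha .$$
\end{Lemma}

\begin{proof}
In case (a), $X-X'=\Phi-\Phi'$. In cases (b) and (c), Young's convolution inequality and It\^o's isometry give $\|X-X'\|_p\le\|\Phi-\Phi'\|_p+\frac12\|X-X'\|_p$. The last norm is finite whenever $\|\Phi-\Phi'\|_p$ is, as $b$ and $\sigma$ are bounded. The second estimate follows from Jensen's inequality, since $\alpha\le p$.
\end{proof}

In particular,
\begin{equation}\label{hold}
|V(x+h)-V(x)|\le C[h]^\alpha,\qquad\text{where }[h]:=\|e^{\cdot A}h\|_p\le C|h|.
\end{equation}
Let $0\le s\le\tau\le1$ and let $I_\tau$ be the first integral in \eqref{state} at time $\tau$. By analyticity, $|e^{tA}I_\tau|\le C\tau(1+t^{-\beta})$ and $|e^{tA}(e^{sA}-I)|\le C\min\{1,\tau(1+t^{-1})\}$. In case (c) both quantities are at most $C\tau$. Hence, in all cases,
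\begin{equation}\label{small}
[I_\tau]\le C\tau,\qquad \big[e^{\tau A}h-h\big]+\Big[\frac1\tau\int_0^\tau e^{sA}h\,ds-h\Big]\le C\tau\log(e/\tau)\,|h|.
\end{equation}

\begin{Lemma}\label{lm:dpp}
Let $X$ start at $\xi$ and set $N_t:=\int_0^te^{-\lambda s}l(X_s,a_s)\,ds+e^{-\lambda t}V(X_t)$. Then $\E[\calj(X)\,|\,\calf_t]\ge N_t$. If $\xi=x$ is deterministic, then also $\E N_t\ge V(x)$.
\end{Lemma}

\begin{proof}
Partition $H$ into countably many Borel sets $H_i$ of diameter at most $\varepsilon$ and pick $x_i\in H_i$. By Lemma \ref{lm:stab}, replacing $X_t$ by $x_i$ on $\{X_t\in H_i\}$ changes the expected cost after time $t$ by at most $C\varepsilon^\alpha$. Conditioned on any $\calf_t$-measurable subset of this event, the system shifted by $t$ is admissible. This gives the first claim as $\varepsilon\to0$. For the second, take independent $\varepsilon$-optimal systems for the points $x_i$ and, on $\{X_t\in H_i\}$, continue after time $t$ with the $i$-th of them.
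\end{proof}

\section{$G$-regularity of the value function}\label{sec:reg}

Our first main result is the following.

\begin{Theorem}\label{th:reg}
Let Assumptions \ref{ass1} and \ref{ass2} hold and let $\gamma$ be given by \eqref{gamma}.
\begin{enumerate}[(i)]
\item $|\Delta_k^2V(x)|\le C(1+|x|)|k|^\gamma$ for all $x\in H$, $k\in K$.
\item If $\gamma\ge1$, then $V\in C_b^{1,G}(H)$.
\item If $\gamma>1$, then $|D^GV(x+Gk)-D^GV(x)|\le C(1+|x|)|k|^{\gamma-1}$ for all $x\in H$, $k\in K$.
\end{enumerate}
\end{Theorem}

\subsection{One-sided estimates}

The key estimate bounds the cost of a Gaussian perturbation of the initial state.

\begin{Proposition}\label{pr:hide}
Let $\tau\in(0,1]$ and let $y$ be a centered Gaussian vector in $H$ with covariance at most $\tau Q$. Then
$$\E V(x+y)-V(x)\le C\,\big(\E|y|^2\big)^{\alpha/2}\,\tau^{\alpha/(2+p)}\le C\tau^{\gamma/2},\qquad\forall x\in H.$$
\end{Proposition}

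\begin{proof}
Truncating the Karhunen-Lo\`eve expansion and using \eqref{hold}, we may assume that the covariance of $y$ has finite rank $m$. By the Douglas factorization lemma, $y$ has the law of $GUg$, where $g\sim\mathcal N(0,I_m)$ and $U\in\call(\R^m,K)$ satisfies $|U|\le\sqrt\tau$. Fix $T\in(0,1]$ and an admissible system on $(\Omega,\P)$, with noise $(\hat B,W)$ and state $\hat X$ starting at $x$.

\smallskip
{\bf 1.} \emph{Construction of a system in which $\hat B$ is an innovation process.}
For $t\le T$ set
$$C_t:=\frac1TS(t)U,\qquad\Gamma_t:=\int_0^tC_s^*C_s\,ds,\qquad \hat g_t:=\int_0^t(I+\Gamma_s)^{-1}C_s^*\,d\hat B_s .$$
The covariance of $\hat g_t$ is $I-(I+\Gamma_t)^{-1}\le\Gamma_t\le M^2\tau T^{-1}I$. Thus $\hat y_t:=GU\hat g_t$ satisfies
\begin{equation}\label{yhat}
\E|\hat y_t|^2\le M^2\,\frac\tau T\,\E|y|^2 .
\end{equation}
On $\Omega\times\R^m$, let $g$ be the second coordinate, add it to $\calf_0$, and realize $y$ as $GUg$. Let $Z_t(g)$ be the density of $\mathcal N(\hat g_t,(I+\Gamma_t)^{-1})$ with respect to $\mathcal N(0,I_m)$.

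Setting $dY=d\hat B+C_t\hat g_t\,dt$, we have $(I+\Gamma_t)\hat g_t=\int_0^tC_s^*\,dY_s$. Hence $Z_t(g)$ is the quotient of $\exp\big(\int_0^t\langle C_sg,dY_s\rangle-\frac12\langle\Gamma_tg,g\rangle\big)$ by its Gaussian integral in $g$. It\^o's formula gives the filtering equation
$$dZ_t(g)=Z_t(g)\,\langle C_t(g-\hat g_t),d\hat B_t\rangle,\qquad Z_0=1 .$$
The Gaussian integral of $Z_t$ in $g$ is identically one. So $Z$ is a martingale under $\P\otimes\mathcal N(0,I_m)$, and the probability $\P':=Z_T\cdot(\P\otimes\mathcal N(0,I_m))$ has marginals $\P$ and $\mathcal N(0,I_m)$. By Girsanov's theorem \cite[Ch.\,10]{DZ}, if
$$B_t:=\hat B_t-\int_0^{t\wedge T}C_s(g-\hat g_s)\,ds,$$
then $(B,W)$ and the original control form an admissible system under $\P'$.

\smallskip
{\bf 2.} \emph{Comparison of the costs.}
In the new system, let $X$ start at $x+y$. Since $e^{(t-s)A}GC_s=T^{-1}e^{tA}GU$, the process $\hat X$ solves \eqref{state} in the new system with free term $e^{tA}\big(x+T^{-1}\int_0^{t\wedge T}(y-\hat y_s)\,ds\big)$. The two free terms differ by
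$$\Psi_t=e^{tA}\Big((1-t/T)^+\,y+\frac1T\int_0^{t\wedge T}\hat y_s\,ds\Big).$$
By \eqref{yhat} and $p\le2$,
$$\|\Psi\|_p\le C\big(\E|y|^2\big)^{1/2}\big(T^{1/p}+\sqrt{\tau/T}\big).$$
The expected cost of $\hat X$ is the same under $\P$ and $\P'$. So Lemma \ref{lm:dpp} at $t=0$ and Lemma \ref{lm:stab} give $\E V(x+y)\le\E\calj(\hat X)+C\|\Psi\|_p^\alpha$. Take $T=\tau^{p/(2+p)}$ and the infimum over the original system. The last inequality of the statement follows from $\E|y|^2\le\tau\Tr Q$.
\end{proof}

For the endpoint $\gamma=1$ we also need a better bound along a single direction.

\begin{Lemma}\label{lm:one}
If $\gamma\ge1$, there exists $\theta\in(1,2)$ such that $\Delta^2_kV(x)\le C|k|^\theta$ for all $x\in H$, $k\in K$.
\end{Lemma}

\begin{proof}
As $V$ is bounded, we may assume $0<|k|\le1$. Set $T:=|k|^{4/3}$ and take an $\varepsilon$-optimal system for $x$, with state $X$. Let $Z^\pm$ be the Girsanov densities under which $B^\pm_t:=B_t\mp T^{-1}\int_0^{t\wedge T}S(s)k\,ds$ is a Wiener process. With respect to $(B^\pm,W)$, the free term of $X$ is $e^{tA}(x\pm\frac{t\wedge T}{T}Gk)$. By Lemma \ref{lm:stab},
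$$\Delta^2_kV(x)\le2\varepsilon+C\big(T^{1/p}|k|\big)^\alpha+\E\big[(Z^++Z^--2)\calj(X)\big].$$
The variable $Z^++Z^--2$ is centered and $\calf_T$-measurable. Its second moment is $4(\cosh v-1)$, where $v:=T^{-2}\int_0^T|S(s)k|^2ds\le M^2|k|^2/T\le M^2$. So its $L^2$ norm is at most $C|k|^2/T$.

By Lemma \ref{lm:dpp}, the bounded variable $\E[\calj(X)|\calf_T]-N_T$ is nonnegative and has mean at most $\varepsilon$. By \eqref{hold} and \eqref{small}, the $L^2$ norm of $N_T-V(e^{TA}x)$ is at most $CT^{\alpha/2}$. Using the Cauchy-Schwarz inequality and letting $\varepsilon\to0$, we get
$$\Delta_k^2V(x)\le C\big(T^{1/p}|k|\big)^\alpha+C|k|^2T^{\alpha/2-1}=C|k|^{\alpha+4\alpha/(3p)}+C|k|^{2(1+\alpha)/3}.$$
The first exponent exceeds $\gamma$ because $p<4$. The second exceeds $1$ because $2\alpha>\gamma\ge1$.
\end{proof}

Let $\varpi(\tau)$ be the supremum of $\E V(x+y)-V(x)$ over all $x\in H$ and all centered Gaussian vectors $y$ with covariance at most $\tau Q$.

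\begin{Corollary}\label{cor:omega}
We have $0\le\varpi(\tau)\le C\tau^{\gamma/2}$ for all $\tau>0$. If $\gamma=1$, then $\varpi(\tau)=o(\sqrt\tau)$ as $\tau\to0$.
\end{Corollary}

\begin{proof}
The first claim follows from Proposition \ref{pr:hide} and the boundedness of $V$. Let $\gamma=1$ and $\varepsilon>0$. Choose an orthogonal projection $P$ of finite rank $m$ with $\Tr[(I-P)Q(I-P)]\le\varepsilon$. Write $y=y'+y''$ with $y':=\E[y\,|\,Py]$. The two terms are independent Gaussian vectors with covariance at most $\tau Q$, and $\E|y''|^2\le\E|y-Py|^2\le\varepsilon\tau$. The vector $y'$ has the law of $Gk$ for a symmetric random $k$ with $\E|k|^2\le m\tau$. Applying Proposition \ref{pr:hide} to $y''$ and Lemma \ref{lm:one} to $y'$ gives $\varpi(\tau)\le C\varepsilon^{\alpha/2}\sqrt\tau+C(m\tau)^{\theta/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:reg}}

Set $\varrho(\tau):=\varpi((1+\Theta)M^2\tau)+(\tau\log(e/\tau))^\alpha$ for $\tau\in(0,1]$. Since $\gamma<2\alpha$, we have $\varrho(\tau)\le C\tau^{\gamma/2}$, and $\varrho(\tau)=o(\sqrt\tau)$ if $\gamma=1$.

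\smallskip
{\bf 1.} \emph{If $|k|=1$ and $g$ is a standard real Gaussian variable, then}
\begin{equation}\label{two}
\big|\E V(x+\sqrt\tau\,g\,Gk)-V(x)\big|\le C(1+|x|)\varrho(\tau).
\end{equation}
The upper bound holds by the definition of $\varpi$. For the lower bound, start at $x$ and use a constant control $a_0$. By Lemma \ref{lm:dpp}, $V(x)\le\E V(X_\tau)+C\tau$. Write $X_\tau=e^{\tau A}x+I_\tau+y+\zeta$, where
$$y:=\int_0^\tau e^{(\tau-s)A}\big(G\,dB_s+\sigma(e^{sA}x,a_0)\,dW_s\big).$$
In cases (a) and (b), $\zeta=0$. In case (c), $\E|X_s-e^{sA}x|^2\le Cs$, so $\E|\zeta|^2\le C\tau^2$. By Assumption \ref{ass1}(ii)-(iii), $y$ is Gaussian with covariance at most $(1+\Theta)M^2\tau Q$.

Take $g:=\langle B_\tau,k\rangle/\sqrt\tau$. Then $y=g\,\tau^{-1/2}\int_0^\tau e^{sA}Gk\,ds+y'$, where $y'$ is Gaussian, is independent of $g$, and has covariance at most that of $y$. Hence \eqref{hold} and \eqref{small} yield
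$$V(x)\le\E V(x+\sqrt\tau\,g\,Gk+y')+C(1+|x|)(\tau\log(e/\tau))^\alpha .$$
Conditioning on $g$, we remove $y'$ at the price $\varpi((1+\Theta)M^2\tau)$. This proves \eqref{two}.

\smallskip
{\bf 2.} \emph{Second differences.}
Let $f(r):=V(x+rGk)$ with $|k|=1$, and let $P_\tau$ be the convolution with $\mathcal N(0,\tau)$ on $\R$. By \eqref{two}, $|P_\tau f-f|(r)\le C(1+|x|+|r|)\varrho(\tau)$. We have
$$f=P_1f+\sum_{j\ge1}f_j,\qquad f_j:=P_{2^{-j}}(f-P_{2^{-j}}f),$$
and $|f_j|+2^{-j}|f_j''|\le C(1+|x|)\varrho(2^{-j})$ on $[-1,1]$. Therefore, for $0<r\le1$,
\begin{equation}\label{sec}
|\Delta^2_{rk}V(x)|\le C(1+|x|)\Big(r^2+\sum_{j\ge1}\min\{1,2^jr^2\}\,\varrho(2^{-j})\Big).
\end{equation}
As $0<\gamma<2$, the last factor is $O(r^\gamma)$. Since $V$ is bounded, this proves (i). If $\gamma\ge1$, the same factor is $o(r)$.

\smallskip
{\bf 3.} \emph{Differentiability.}
Let $\gamma\ge1$, fix $x$, and set $D_n(k):=2^n(V(x+2^{-n}Gk)-V(x))$. Then
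\begin{equation}\label{tel}
D_n(k)-D_{n+1}(k)=2^n\Delta^2_{2^{-n-1}k}V(x+2^{-n-1}Gk).
\end{equation}
By Lemma \ref{lm:one} this is at most $C2^{n(1-\theta)}|k|^\theta$. So $D_n(k)$ converges to some $D(k)\in(-\infty,+\infty]$, and $D_0(k)\le D(k)+C|k|^\theta$. By \eqref{sec},
$$D_n(k)+D_n(-k)\to0,\qquad D_n(k)+D_n(k')-D_{n+1}(k+k')\to0 .$$
Thus $D$ is finite, odd and additive. On the unit ball it is bounded below, hence bounded, uniformly in $x$. So $D$ is a continuous linear functional; we call it $D^GV(x)$.

The remainder $E_x(k):=V(x+Gk)-V(x)-\langle D^GV(x),k\rangle$ satisfies $E_x(k)\le C|k|^\theta$ and $E_x(k)+E_x(-k)=\Delta_k^2V(x)$. Hence $E_x(k)=o(|k|)$, uniformly for $x$ in bounded sets. Comparing the expansions at $x$ and $x'$ for $|k|=r$, we get
\begin{equation}\label{cont}
r\,|D^GV(x)-D^GV(x')|\le C|x-x'|^\alpha+\sup_{|k|=r}\big(|E_x(k)|+|E_{x'}(k)|\big),
\end{equation}
and (ii) follows.

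If $\gamma>1$, summing \eqref{tel} and using (i) gives $|E_x(k)|\le C(1+|x|)|k|^\gamma$ for $|k|\le1$. For $|k|\le\frac12$, (iii) follows from the identity
$$\langle D^GV(x+Gk)-D^GV(x),k'\rangle=E_x(k+k')-E_x(k)-E_{x+Gk}(k'),$$
used with $|k'|=|k|$. For $|k|>\frac12$ it follows from the boundedness of $D^GV$. \qed

\begin{Remark}\label{rm:hold}
If $\gamma>1$, taking $r=|x-x'|^{\alpha/\gamma}$ in \eqref{cont} shows that $D^GV$ is also H\"older continuous for the norm of $H$ on bounded sets, with exponent $\alpha(1-1/\gamma)$.
\end{Remark}

\section{Optimality of the exponents}\label{sec:opt}

Our second main result is the following.

\begin{Theorem}\label{th:opt}
Fix $\alpha\in(0,1]$, $\Theta>0$, and one of the cases (a), (b), (c). There are data satisfying Assumption \ref{ass1} and this case of Assumption \ref{ass2}, with $A=0$, $\lambda=1$, $G$ injective, $\Lambda$ compact and $b,\sigma,l$ continuous, and there is $k\in K$, for which the following holds.
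\begin{enumerate}[(i)]
\item If $\gamma<1$, there is $c>0$ such that $V(rGk)\le V(0)-c|r|$ for all small $|r|$. In particular, $V$ has no derivative at $0$ in the direction $Gk$.
\item If $\gamma\ge1$, then $\Delta^2_{r_jk}V(0)\le-r_j^\gamma\,|\log r_j|^{-9}$ along a sequence $r_j\to0^+$. In particular, Theorem \ref{th:reg}(i) and (iii) are false for every exponent larger than $\gamma$.
\end{enumerate}
In case (a) one can take $b=0$.
\end{Theorem}

The examples are direct sums of finite dimensional blocks. Fix $\eta\in(0,\frac14]$ with $3\eta/(1-2\eta)\le\Theta$. In each block we prescribe a diagonal covariance $Q(x,a)$ by giving the variance rate of every coordinate. It will satisfy $(1-\eta)Q_0\le Q(x,a)\le(1+\eta)Q_0$, where $Q_0$ is obtained by setting $\eta=0$ in the rates. We take
$$G:=((1-2\eta)Q_0)^{1/2},\qquad\sigma(x,a):=(Q(x,a)-G^2)^{1/2},$$
so that $\sigma\sigma^*\le\Theta GG^*$. Unless otherwise stated, coordinates have no drift and start at $0$.

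In this section, $s\in\{\pm1\}$ is a sign and $t,t'$ are times. Constants $C$ do not depend on the dimensions of the blocks. We write
$$\cut(r):=\min\{1,\max\{r,0\}\},\qquad\mathbf E[f]:=\E\int_0^\infty e^{-t}f_t\,dt .$$

\subsection{Recording cells}

A \emph{cell} depends on parameters $0<\tau\le T^2\le1\le R$ and on a large integer $n$. Set $\delta:=\sqrt{\eta\tau}/2$ and $m:=\lceil16T/\delta^2\rceil$. Let $\calc$ be a finite $1/n$-dense subset of the ball of radius $2\sqrt T$ in $\R^n\times\R^n$, invariant under the exchange of the two factors. Let $\Pi:=\{\pm1\}^\calc$, and put $\omega(\emptyset):=0$ for $\omega\in\Pi$.

The inputs of the cell are two progressively measurable processes, a \emph{vote} $u_t\in[-1,1]$ and a \emph{claim} $c_t\in\calc\cup\{\emptyset\}$. Its state consists of:
\begin{itemize}
\item a \emph{position} $y=(y^+,y^-)\in\R^n\times\R^n$, where each coordinate of $y^\pm$ has variance rate $(1\pm\eta u)/n$;
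\item a \emph{memory} $z=(z_\omega)_{\omega\in\Pi}$, where each coordinate of $z_\omega\in\R^N$ has variance rate $(1+\eta\,\omega(c))/(N|\Pi|)$.
\end{itemize}
The integer $N=N(n)\ge n$ is chosen below. For $s=\pm1$, $c\in\calc$ and $\cals\subseteq\calc$, define
$$q_s(y):=\frac s{4\eta}\big((1+s\eta)|y^-|^2-(1-s\eta)|y^+|^2\big),\qquad q_{s,c}(y):=q_s(y)-q_s(y-c),$$
$$e_s(t):=\frac12\int_0^t(1-su_{t'})\,dt',\qquad\mu_\cals(z):=\frac1{\eta|\Pi|}\sum_{\omega\in\Pi}\min\big\{|\Pi|\,|z_\omega|^2,\,2R\big\}\sum_{c\in\cals}\omega(c).$$
The nondecreasing process $e_s$ counts the votes against $s$. We have $|q_s(y)|\le|y|^2/\eta$. The function $q_{s,c}$ is affine, with gradient bounded by $C\sqrt T$.

We write $\approx$ for an equality up to an error that tends to $0$ in probability as $n\to\infty$, \emph{uniformly over all admissible systems, all inputs and all times} $0\le t'\le t\le R$. Then
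\begin{gather}
|y_t-y_{t'}|^2\approx2(t-t'),\qquad q_s(y_t)\approx e_s(t),\qquad q_{s,c_{t'}}(y_t)\approx q_{s,c_{t'}}(y_{t'})\ \text{ on }\{c_{t'}\ne\emptyset\},\label{lln}\\
\max_{\cals\subseteq\calc}\big|\mu_\cals(z_t)-\Leb\{t'\le t:\ c_{t'}\in\cals\}\big|\approx0 .\label{mem}
\end{gather}
Indeed, by It\^o's formula, the errors in \eqref{lln} are stochastic integrals with second moment at most $CR^2/n$. In the same way, $|\Pi||z_{\omega,t}|^2$ equals $t+\eta\int_0^t\omega(c_{t'})dt'\le5R/4$ up to an error with second moment at most $CR^2/N$. The functions $\omega\mapsto\omega(c)$, $c\in\calc$, are centered and orthonormal for the uniform probability on $\Pi$. So \eqref{mem} holds if $N(n)$ is large enough.

Finally, we define three functions with values in $[0,1]$:
\begin{align*}
\varphi(y,c)&:=\cut\big(2|y-c|/\delta-1\big),\qquad\psi(y,c):=\cut\big(|y|/\sqrt T-3/2\big),\\
\chi(y,z,s)&:=\min_{\cals\subseteq\calc,\ 1\le|\cals|\le m}\ \max\Big\{\cut\big(2-2\mu_\cals(z)/T\big),\ \max_{c\in\cals}\cut\big(2q_{s,c}(y)/\tau\big)\Big\},
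\end{align*}
with $\varphi=\psi=0$ if $c=\emptyset$. The function $\varphi$ detects false claims, $\psi$ detects late claims, and $\chi$ compares the recorded claims with the present position. We write $\varphi_t,\psi_t$ for the values along a trajectory.

By the Cauchy-Schwarz inequality and orthonormality, $\Lip(\mu_\cals)\le2\sqrt{2R|\cals|}/\eta$. Since $m\le CT/\tau$ and $\tau\le T^2$, the Lipschitz constants with respect to the state satisfy
\begin{equation}\label{lip}
\Lip(\varphi)\le\frac4{\sqrt{\eta\tau}},\qquad\Lip(\psi)\le\frac1{\sqrt T},\qquad\Lip(\chi)\le C\frac{\sqrt{RT}}\tau .
\end{equation}

Let $t_k:=kT/m$. We call the claims \emph{honest} if $c_t$ is a point of $\calc$ nearest to $y_{t_k}$, held fixed on $[t_k,t_{k+1})$, for $0\le k<m$, and $c_t=\emptyset$ for $t\ge T$.

\begin{Lemma}\label{lm:cell}
\begin{enumerate}[(i)]
\item[]
\item For honest claims, $\int_0^\infty(\varphi_t+\psi_t)\,dt\approx0$. If moreover $e_1(R)\approx0$, then $\chi(y_t,z_t,1)\approx0$ for $t\in[T,R]$.
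\item For arbitrary inputs, $s=\pm1$ and $t\le R$, the probability of the event
$$\Big\{e_s(T/16)\ge\tau,\quad\chi(y_t,z_t,s)<1,\quad\int_0^t\varphi_{t'}\,dt'<T/4\Big\}$$
tends to $0$ as $n\to\infty$, uniformly as above.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) For $t\le T$ we have $|y_t|\approx\sqrt{2t}<\frac32\sqrt T$. Hence $\psi_t\approx0$ and $|c_{t_k}-y_{t_k}|\approx0$. On $[t_k,t_{k+1})$ we get $|y_t-c_t|^2\approx2(t-t_k)\le\delta^2/8$, so $\varphi_t\approx0$.

Let $\cals$ be the set of claims made, and let $t\in[T,R]$. Then $|\cals|\le m$ and $\mu_\cals(z_t)\approx T$. For $c=c_{t_k}$,
$$q_{1,c}(y_t)\approx q_{1,c}(y_{t_k})\approx q_1(y_{t_k})\approx e_1(t_k)\approx0 .$$
As $m$ does not depend on $n$, the claim follows.

(ii) On the event in question there is a set $\cals$ with $\mu_\cals(z_t)>T/2$ and $q_{s,c}(y_t)<\tau/2$ for all $c\in\cals$. By \eqref{mem}, outside an event of vanishing probability, $c_{t'}\in\cals$ on a set of times $t'\le t$ of measure at least $7T/16$. Remove the times $t'<T/16$ and those with $\varphi_{t'}=1$. A set of measure at least $T/8$ remains. On it, $e_s(t')\ge\tau$ and $q_s(y_{t'}-c_{t'})\le\delta^2/\eta=\tau/4$. Since $q_s(y)=q_{s,c}(y)+q_s(y-c)$, on this set
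$$\mathcal E(t'):=|e_s(t')-q_s(y_{t'})|+\one_{\{c_{t'}\neq\emptyset\}}\big|q_{s,c_{t'}}(y_{t'})-q_{s,c_{t'}}(y_t)\big|\ge\tau-\frac\tau4-\frac\tau2=\frac\tau4 .$$
So $\int_0^t\mathcal E(t')dt'\ge\tau T/32$. But $\E\int_0^t\mathcal E(t')dt'\le CR^2/\sqrt n$, and Markov's inequality concludes the proof.
\end{proof}

\subsection{Tests of early commitment}

We now combine cells into a \emph{test}. It is a controlled system, with a cost $h$, which detects whether a sign $s$ agrees with the votes cast during $[0,2\tau]$. Let $\tau$ be small and set
$$\nu:=\frac{\sqrt\eta}{100},\quad R:=\log\frac1\tau,\quad d:=\tau^{\gamma/(2\alpha)},\quad\tau^{(i)}:=64^{2i}\tau,\quad T^{(i)}:=64^i\,\frac{2^{15}}\nu\,\tau^{p/(2+p)} .$$
In cases (a) and (b) let $i_*:=0$. In case (c) let $i_*$ be the first index with $\tau^{(i_*)}\ge d=\tau^{3/4}$. Then $i_*\le R$, $T^{(i_*)}\le C\tau^{\alpha/3}$ and $\sqrt{T^{(i)}}/\tau^{(i)}\le C/d$.

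The test has cells $i=0,\dots,i_*$, with parameters $\tau^{(i)},T^{(i)},R,n$; their objects carry the superscript $i$. Its controls are all the claims and the vote $u^0\in\{\pm1\}$ of cell $0$. The other votes, which exist only in case (c), are
$$u^{i+1}:=1-2\nu\sqrt{\tau^{(i)}}\,\varphi^i(y^i,c^i).$$
Thus a false claim in one cell is a vote against $+1$ in the next one.

In case (a) the cost is
$$h:=\chi^0(y^0,z^0,s)+4\varphi^0(y^0,c^0)/T^{(0)} .$$
In cases (b) and (c) we add to each cell a scalar coordinate $\xi^i$, with variance rate $1/n$ and drift $\nu\big(\sqrt{\tau^{(i)}}\varphi^i+\sqrt{T^{(i)}}\psi^i\big)$. The cost is then
$$h:=\max\Big\{\chi^0(y^0,z^0,s),\ \max_{1\le i\le i_*}\chi^i(y^i,z^i,1),\ \max_{0\le i\le i_*}\cut(2\xi^i/d)\Big\}.$$

For a test, $Q_0\le n^{-1}I$, $\Tr Q_0\le CR$ and $|b|\le1$. The entries of $\sigma$ on the position $y^i$ are $(\eta(2\pm u^i)/n)^{1/2}$, so this block of $\sigma$ is $1$-Lipschitz in $u^i$ for the Hilbert-Schmidt norm. Different blocks depend on different positions. By \eqref{lip} and the choice of $\nu$, both $b$ and $\sigma$ are Lipschitz with $L=1/10$. Hence the chosen case of Assumption \ref{ass2} holds with $\lambda=1$. So does case (c), and Lemma \ref{lm:stab} may always be applied to a test with $p=2$.

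\begin{Lemma}\label{lm:test}
There is $\tau_*>0$ such that, if $\tau\le\tau_*$ and $n$ is large enough depending on $\tau$, the following statements hold.
\begin{enumerate}[(i)]
\item The supremum and the $\alpha$-H\"older constant of $\tau^{\gamma/2}h$ are at most $CR$, and $\Lip(h)$ is bounded independently of $n$. These bounds are uniform in the controls and in $s$.
\item If $u^0\equiv1$ and all claims are honest, then $\mathbf E[h]\le\mathbf E[\one_{\{s=-1\}}]+\tau^{\alpha/4}$ for every sign process $(s_t)$.
\item Let $\bar s$ be the sign of $\int_0^{2\tau}u^0_t\,dt$, with $\bar s=1$ in case of a tie. Then $\mathbf E[h]\ge\mathbf E[\one_{\{s\ne\bar s\}}]-\tau^{\alpha/4}$ for every admissible system and every sign process $(s_t)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) A function with values in $[0,1]$ and Lipschitz constant $\ell$ has $\alpha$-H\"older constant at most $\ell^\alpha$. Use \eqref{lip} and $d^\alpha=\tau^{\gamma/2}$. In case (a) use also $T^{(0)}\tau^{\alpha/2}\ge\tau^{\gamma/2}$.

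(ii) Honest claims are piecewise constant feedbacks, so they define an admissible system. By Lemma \ref{lm:cell}(i), $e^i_1(R)\approx0$ and $\xi^i_t\approx0$ for all $i$. The same lemma then shows that $h\approx0$ on $[T^{(i_*)},R]$ when $s=1$. Changing $s$ changes $h$ by at most $1$. Hence
$$\mathbf E[h]\le\mathbf E[\one_{\{s=-1\}}]+T^{(i_*)}+e^{-R}+o(1),$$
and $T^{(i_*)}+e^{-R}<\tau^{\alpha/4}$ for small $\tau$.

(iii) By the definition of $\bar s$, we have $e^0_{-\bar s}(T^{(0)}/16)\ge e^0_{-\bar s}(2\tau)\ge\tau$.

In case (a), let $\vartheta\in[0,+\infty]$ be the first time at which $\int_0^t\varphi^0_{t'}dt'$ reaches $T^{(0)}/4$. The discounted integral of the second term of $h$ is at least $e^{-\vartheta}=\int_\vartheta^\infty e^{-t}dt$. For $t\le R$, Lemma \ref{lm:cell}(ii) shows that $\chi^0(y^0_t,z^0_t,-\bar s)=1$ on $\{t<\vartheta\}$, outside an event of vanishing probability. Therefore
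\begin{equation}\label{low}
\mathbf E[h]\ge\mathbf E[\one_{\{s\ne\bar s\}}]-e^{-R}-o(1),
\end{equation}
uniformly over all systems, and (iii) follows.

In cases (b) and (c), fix $t\le R$. To obtain \eqref{low}, it suffices to show that the event that $h<1$ at time $t$, for the sign $-\bar s$, has vanishing probability. We work on this event and discard finitely many events of vanishing probability. Since $\xi^i_t<d/2$ and the noise of $\xi^i$ tends to zero,
\begin{equation}\label{counter}
\nu\int_0^t\big(\sqrt{\tau^{(i)}}\varphi^i_{t'}+\sqrt{T^{(i)}}\psi^i_{t'}\big)dt'<\frac{3d}4,\qquad0\le i\le i_* .
\end{equation}
We claim that $\int_0^t\varphi^i_{t'}dt'\ge T^{(i)}/4$ for all $i\le i_*$. For $i=0$ this is Lemma \ref{lm:cell}(ii).

Suppose that it holds for some $i<i_*$, so that we are in case (c). For $t'\ge4T^{(i)}$ we have $|y^i_{t'}|\approx\sqrt{2t'}>\frac52\sqrt{T^{(i)}}$. So $\psi^i\ge\varphi^i$ at these times, except on a set of vanishing measure. As $\nu(T^{(i)})^{3/2}/8\ge d$, \eqref{counter} shows that these times contribute less than $T^{(i)}/8$ to the integral of $\varphi^i$. The times before $4T^{(i)}=T^{(i+1)}/16$ thus contribute at least $T^{(i)}/8$, and
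$$e_1^{i+1}(T^{(i+1)}/16)\ge\nu\sqrt{\tau^{(i)}}\,T^{(i)}/8=\tau^{(i+1)} .$$
Lemma \ref{lm:cell}(ii) gives the claim for $i+1$.

In both cases $\nu\sqrt{\tau^{(i_*)}}\,T^{(i_*)}/4\ge d$. So the claim for $i=i_*$ contradicts \eqref{counter}.
\end{proof}

\subsection{Formation of a corner}

Let $\tau_0:=1$ and $\tau_i:=4^{-i}\tau_*$ for $i\ge1$. Decreasing $\tau_*$, we may assume $\sum_{i\geq1}2\tau_i^{\alpha/4}\le1/12$. From now on constants may depend on $\tau_*$.

Given $\kappa>0$ and weights $P_1,\dots,P_j>0$, we define a finite dimensional problem $\mathcal P_j$. Its state consists of a coordinate $x_0$ with variance rate $1$ and of the states of $j$ tests, with parameters $\tau_i,n_i$ and costs $h_i$. Its control consists of a sign $s$ and of the controls of the tests. Its running cost is
$$l_j:=-\kappa\,s\sin x_0+\sum_{i=1}^jP_ih_i .$$
We take $n_i$ so large that Lemma \ref{lm:test} applies and
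\begin{equation}\label{dim}
2P_i\Lip(h_i)\sqrt{2/n_i}\le2^{-i}\kappa .
\end{equation}
Let $V_j(r)$ be the value of $\mathcal P_j$ at the point where $x_0=r$ and all the other coordinates vanish.

The problem $\mathcal P_j$ is invariant under the following \emph{reflection}. Change the signs of $x_0$ and $s$. In cell $0$ of every test, change the sign of the vote, exchange the two factors of the position and of the claim, and permute the $z_\omega$ accordingly. In particular, $V_j$ is even. Moreover, using the same system from three initial points gives
\begin{equation}\label{sc}
V_j(r)+V_j(-r)-2V_j(0)\le\kappa r^2 .
\end{equation}

\begin{Proposition}\label{pr:corner}
If $\kappa\sum_{i=1}^j\sqrt{\tau_{i-1}}/P_i\le1/72$, then
$$V_j(r)\le V_j(0)-\frac\kappa3|r|+\frac\kappa2r^2+5\kappa\sqrt{\tau_j},\qquad\forall r\in\R.$$
\end{Proposition}

\begin{proof}
Set $\varepsilon_0:=0$ and $\varepsilon_i:=\varepsilon_{i-1}+2\tau_i^{\alpha/4}+6\kappa\sqrt{\tau_{i-1}}/P_i$, so that $\varepsilon_j\le1/6$. We prove by induction on $i\le j$ that $\mathcal P_i$ has an admissible system, starting at $0$, such that
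\begin{equation}\label{ind}
\mathbf E[l_i]\le V_i(0)+5\kappa\sqrt{\tau_i},\qquad\mathbf E[\one_{\{s=-1\}}]\le\varepsilon_i .
\end{equation}
For $i=0$ take $s\equiv1$: its cost is $0$, while $V_0(0)\ge-\kappa$. Assume \eqref{ind} for $i-1$.

\smallskip
{\bf 1.} \emph{A nearly optimal controller commits before time $2\tau_i$.}
Add to the system given by \eqref{ind} an independent $i$-th test, controlled as in Lemma \ref{lm:test}(ii). This shows that
$$V_i(0)\le V_{i-1}(0)+5\kappa\sqrt{\tau_{i-1}}+P_i\big(\varepsilon_{i-1}+\tau_i^{\alpha/4}\big).$$
Now choose a system for $\mathcal P_i$ with $\mathbf E[l_i]\le V_i(0)+\kappa\sqrt{\tau_i}$, and let $\bar s$ be the sign associated with its $i$-th test. By Lemma \ref{lm:test}(iii),
$$\mathbf E[l_i]\ge V_{i-1}(0)+P_i\big(\mathbf E[\one_{\{s\ne\bar s\}}]-\tau_i^{\alpha/4}\big).$$
Together, these inequalities give $\mathbf E[\one_{\{s\ne\bar s\}}]\le\varepsilon_i$.

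\smallskip
{\bf 2.} \emph{The commitment can be moved to time zero.}
Let $\pi_\pm:=\P(\bar s=\pm1)$ and $\P^\pm:=\P(\,\cdot\,|\,\bar s=\pm1)$, omitting a sign of probability zero. Write $w:=(B,W)$. By Girsanov's theorem for absolutely continuous measures \cite[Sec.\,III.3]{JS}, there are predictable processes $v^\pm$ such that $w^\pm:=w-\int_0^\cdot v^\pm dt$ is a Wiener process under $\P^\pm$. They vanish after time $2\tau_i$, because $\bar s$ is $\calf_{2\tau_i}$-measurable.

For a bounded predictable $v$, the $\P^\pm$-expectation of $\exp\int_0^{2\tau_i}(\langle v,dw\rangle-\frac12|v|^2dt)$ is at most $1/\pi_\pm$. Apply Jensen's inequality with $v=v^\pm\one_{\{|v^\pm|\le m\}}$ and let $m\to\infty$. We obtain F\"ollmer's bound $\E^\pm\int|v^\pm|^2dt\le2\log(1/\pi_\pm)$. Hence
$$\rho_\pm:=\Big(\E^\pm\Big(\int_0^\infty|v^\pm|\,dt\Big)^2\Big)^{1/2}\le2\sqrt{\tau_i\log(1/\pi_\pm)},\qquad\sum_\pm\pi_\pm\rho_\pm\le2\sqrt{\tau_i\log2}.$$

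Consider the admissible system formed by $\P^\pm$, $w^\pm$ and the same control. In it, the old state solves \eqref{state} with free term $\int_0^t(G,\sigma)v^\pm dt'$. Let the new state start at $0$. Given the control, the tests evolve separately. So we may apply the first estimate of Lemma \ref{lm:stab}, with $p=2$, to each of them. The covariance of the $i'$-th test is at most $2/n_{i'}$. By \eqref{dim}, the expected costs of the old and new states under $\P^\pm$ differ by at most $\kappa\rho_\pm+\sum_{i'\le i}2^{-i'}\kappa\rho_\pm\le2\kappa\rho_\pm$.

Reflect the system with the minus sign. Then choose between the two systems at time zero, with probabilities $\pi_\pm$. The result is an admissible system. Its cost is at most $V_i(0)+\kappa\sqrt{\tau_i}+4\kappa\sqrt{\tau_i}$, and its value of $\mathbf E[\one_{\{s=-1\}}]$ is the old value of $\mathbf E[\one_{\{s\ne\bar s\}}]$. This proves \eqref{ind}.

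\smallskip
{\bf 3.} \emph{Conclusion.}
Use the system \eqref{ind}, with $i=j$, from $x_0=r\ge0$. For the state starting at $0$ we have $\mathbf E[\cos x_0]=\int_0^\infty e^{-3t/2}dt=\frac23$. Hence $\mathbf E[s\cos x_0]\ge\frac23-2\varepsilon_j\ge\frac13$. Taylor's formula for the sine gives the claim for $r\ge0$, and $V_j$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:opt}]
Multiplying the state of a block by $\varepsilon>0$ multiplies $Q_0$ by $\varepsilon^2$, the drift by $\varepsilon$, and the H\"older constant of the cost by $\varepsilon^{-\alpha}$. It does not change $L$ or $\Theta$. Below, $H=K=\Xi$ is a Hilbert sum of rescaled blocks and $\Lambda$ is a countable product of finite sets. Recall that, for a test with parameter $\tau_i$, the trace of $Q_0$ and the H\"older norm of $\tau_i^{\gamma/2}h_i$ are at most $Ci$.

\smallskip
\emph{Proof of (i).}
Take one coordinate $x_0$, one sign $s$, and all the tests $i\ge1$. Multiply the state of the $i$-th test by $i^{-2}$ and let $P_i:=i^{-5}\tau_i^{\gamma/2}$. Then $Q$ is trace class and $b$ is bounded. The costs $l_j$ converge uniformly to a bounded cost $l$, whose H\"older constant is at most $2\kappa+C\sum_ii^{-5}\cdot i\cdot i^{2}<\infty$. So the assumptions hold, and $V_j(r)\to V(r\mathbf e)$, where $\mathbf e$ is the unit vector of the coordinate $x_0$.

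Since $\gamma<1$, the series $\sum_i\sqrt{\tau_{i-1}}/P_i$ converges. If $\kappa$ is small enough, Proposition \ref{pr:corner} applies for every $j$. In the limit,
$$V(r\mathbf e)\le V(0)-\frac\kappa3|r|+\frac\kappa2r^2 .$$
As $\mathbf e$ belongs to the range of $G$, this proves (i).

\smallskip
\emph{Proof of (ii).}
For each $j\ge1$ take a separate problem $\mathcal P_j$, with its own coordinate $x_0$ and its own sign, and with
$$P_i:=j^{-6}\tau_i^{\gamma/2}\quad(i\le j),\qquad\kappa=\kappa_j:=c\,j^{-7}\tau_j^{(\gamma-1)/2}.$$
Since $\gamma\ge1$, we have $\kappa_j\sum_{i\le j}\sqrt{\tau_{i-1}}/P_i\le Cc$. So Proposition \ref{pr:corner} applies for a small $c>0$ independent of $j$. Multiply the state of $\mathcal P_j$ by $j^{-2}$. The trace of its covariance, the square of its drift and the H\"older norm of its cost are then $O(j^{-2})$. Hence the direct sum of these problems satisfies the assumptions. Its value function is the sum of their value functions.

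Let $\mathbf e_j$ be the unit vector of the coordinate $x_0$ of $\mathcal P_j$, and let $k:=(1-2\eta)^{-1/2}\sum_jj^{-1}\mathbf e_j\in K$. Then $V(rGk)=\sum_jV_j(r/j)$. Take $r_j:=30j\sqrt{\tau_j}$. We use Proposition \ref{pr:corner} for the $j$-th term and \eqref{sc} for the others. For large $j$,
$$\Delta^2_{r_jk}V(0)\le-\kappa_j\sqrt{\tau_j}+Cr_j^2=-c\,j^{-7}\tau_j^{\gamma/2}+Cr_j^2 .$$
Since $|\log r_j|$ is comparable to $j$ and $\gamma<2$, the claim follows.
\end{proof}

\begin{Remark}
Corners also occur for equations of the form $\lambda v-F(D^2v)=f(x)$, for every $\alpha<1/2$. To see this, let a test consist of a position $y$ only, with control $u\in\{\pm1\}$. Let its cost be $h:=\cut(2q_s(\bar y)/\tau)$, where $\bar y$ is the projection of $y$ on the ball of radius $2\sqrt R$. By \eqref{lln}, applied for $t\in[2\tau,R]$, Lemma \ref{lm:test}(ii)-(iii) hold. Lemma \ref{lm:test}(i) holds with $2\alpha$ in place of $\gamma$. So the proof of Theorem \ref{th:opt}(i) applies. The cost now depends on the control only through $s$, which does not enter the dynamics. It can therefore be replaced by $f(x):=\min_sl(x,s)$. We do not determine the exact threshold for this subclass.
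\end{Remark}

\begin{Remark}
Consider the problems $\mathcal P_j$ used for Theorem \ref{th:opt}(i) in case (a), in coordinates in which $Q_0=I$. They give Bellman equations in Euclidean spaces with finitely many constant diagonal matrices, all between $(1-\eta)I$ and $(1+\eta)I$. Their costs are uniformly bounded and, by \eqref{dim}, uniformly Lipschitz. By Proposition \ref{pr:corner}, the gradients of their solutions have no modulus of continuity independent of the dimension.
\end{Remark}

\section{Application to boundary control problems}\label{sec:app}

\subsection{Informal setting of the problem}

Let $\mathcal O\subset\R^n$ be a bounded domain with smooth boundary and let $f:\R\to\R$ be bounded and Lipschitz. We consider the equation
$$\partial_ty=\Delta y+f(y)+\sqrt{1+a_2(t)}\;(I-\Delta)^{-\rho}\,\dot W\quad\text{in }\mathcal O,$$
with either $\partial y/\partial\mathbf n=a_1(t)$ or $y=a_1(t)$ on $\partial\mathcal O$. Here $\dot W$ is a space-time white noise and $\rho>n/4$. The controller chooses the boundary datum $a_1$ in a closed bounded subset of $L^2(\partial\mathcal O)$ and the noise level $a_2\in[0,\Theta]$. The running cost $l$ is bounded, measurable, and Lipschitz in the state on $L^2(\mathcal O)$, uniformly in the control.

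\subsection{Infinite dimensional formulation}

Let $H=K=\Xi=L^2(\mathcal O)$ and let $A$ be the Neumann, respectively Dirichlet, Laplacian. Let $\mathcal Ba_1$ be the solution of $\Delta w=w$ with boundary datum $a_1$. The map $\mathcal B$ is bounded from $L^2(\partial\mathcal O)$ into $\cald((I-A)^{1-\beta})$, for $\beta\in(\frac14,1)$ in the Neumann case and $\beta\in(\frac34,1)$ in the Dirichlet case (see \cite[App.\,C]{FGS}). The problem takes the form \eqref{state} with
$$G=(I-A)^{-\rho},\qquad\sigma(a)=\sqrt{a_2}\,G,\qquad b(x,a)=(I-A)^{1-\beta}\mathcal Ba_1+(I-A)^{-\beta}f(x(\cdot)).$$
By Weyl's law $G$ is Hilbert-Schmidt, and Assumption \ref{ass1} holds with $S(t)=e^{tA}$ and $\alpha=1$. Assumption \ref{ass2}(b) holds for $\lambda$ large, and for every $\lambda>0$ if $f=0$.

\begin{Corollary}\label{cor:bdry}
For these values of $\lambda$, Theorem \ref{th:reg} holds with $\gamma=5/3$. Moreover, $V$ is Fr\'echet differentiable on $H$ and, for every $\beta'\in[0,1)$, the map $(I-A)^{\beta'}DV:H\to H$ is well defined, bounded, and H\"older continuous on bounded sets.
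\end{Corollary}

\begin{proof}
Only the second statement needs a proof. Fix $\beta''\in(\beta',1)$. By \eqref{hold} and analyticity, $|V(x+h)-V(x)|\le C|(I-A)^{-\beta''}h|$. Taking $h=Gk$, we see that $D^GV$ is bounded with values in $\cald((I-A)^{\rho+\beta''})$. By Remark \ref{rm:hold}, it is H\"older continuous on bounded sets with values in $H$. By interpolation, the same is true with values in $\cald((I-A)^{\rho+\beta'})$.

Set $Y:=(I-A)^\rho D^GV$. The identity $V(x+h)-V(x)=\int_0^1\langle Y(x+rh),h\rangle\,dr$ holds for $h$ in the range of $G$. By density it holds for all $h\in H$. As $Y$ is continuous, $DV=Y$.
\end{proof}

\begin{Remark}
By Corollary \ref{cor:bdry}, the term $\langle(I-A)^{1-\beta}\mathcal Ba_1,(I-A)^\beta DV(x)\rangle$, which enters the candidate optimal boundary feedback, is defined at every $x$ and is locally H\"older continuous. The fixed point theorem of \cite{FG}, applied with the control operator $(I-A)^\beta$, does not cover this example even for $\Theta=0$ and $f=0$. Indeed, if $Q_t:=\int_0^te^{2sA}Q\,ds$, the norm of $Q_t^{-1/2}e^{tA}(I-A)^\beta$ is of order $t^{-1/2-\beta-\rho}$ as $t\to0$. It is not integrable, because $\beta+\rho>1/2$.
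\end{Remark}

\end{document}
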